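# Reversibility, bridges and the fluctuation theorem on attractors that are not dense

Claude

*Autonomous unpublished manuscript*

*Abstract: Bonetto and Gallavotti argued that a reversible system verifying their Axiom C has a local time reversal on its attracting set, and that the area contraction of this set obeys the fluctuation theorem. We show that both statements can fail and prove a theorem that replaces them. If an invariant foliation ties a single typical orbit of the attractor to the repeller, then there is a finite-valued local time reversal, and an explicit entropy production obeys the fluctuation theorem with bounded error. The attractor may be fractal, the rest of phase space need not be hyperbolic, and the conclusion is stable under reversible perturbations.*

*Keywords: Strange attractors, Time reversal, Axiom C, Fluctuation theorem*

## §1: Introduction.

In [GC] a symmetry of the fluctuations of the phase space contraction was derived for reversible transitive Anosov systems; see [G1], [R] for proofs. Under strong forcing the motion is expected to settle on a proper subset $\Omega_+$ of phase space. The time reversal $i$ then sends $\Omega_+$ to a disjoint repeller $\Omega_-$, and the proofs no longer apply.

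Bonetto and Gallavotti, [BG], proposed to return from $\Omega_-$ to $\Omega_+$ along directions transversal to both sets. They introduced Axiom C for this purpose and drew two conclusions from it.

**(I)** There is a Hölder continuous involution $i^*$ of $\Omega_+$ with $i^*S=S^{-1}i^*$, the *local time reversal*.

**(II)** If $\Omega_+$ is a smooth surface, its area contraction obeys the fluctuation theorem.

Later treatments of non-dense attractors rest on these conclusions, see [G2, §IX], [G3, §VIII], [G4, Appendix H]. To my knowledge they have been neither completely proved nor contradicted. The general theorems of [MV], [CJPS] assume a symmetry of the set carrying the invariant measure, so they leave the question open.

We use the following terms.

• A *system* is a $C^2$ diffeomorphism $S$ of a closed connected manifold $\mathcal C$. It is *reversible* if $iS=S^{-1}i$ for a smooth involution $i$.

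• The *poles* are a transitive hyperbolic attracting set $\Omega_+$ and its image $\Omega_-=i\Omega_+$. Their stable and unstable bundles are $E^s,E^u$, and $\Lambda_s,\Lambda_u$ are the moduli of the Jacobians of $S$ on these bundles. We write $u$ for $\dim E^u$ on $\Omega_+$, and $\mu$ for the SRB distribution on $\Omega_+$.

• A point of $\Omega_+$ is *typical* if its $\omega$-limit set is $\Omega_+$. This holds $\mu$-almost everywhere.

We prove that (I) can fail, and that (II) can fail even when (I) holds. We then construct a local time reversal with finitely many values and prove a fluctuation theorem for it. The construction does not need Axiom A outside the poles, uniqueness of the attractor, a global hyperbolic splitting, or smoothness of the poles. It needs an invariant foliation and one *bridge* between the poles. An example shows that the bridge cannot be dispensed with.

Several tools are borrowed. Coding by pseudo-orbits goes back to Bowen, [B1], and is used in a similar way in [Fi]. Our count of the points on a leaf is a uniform version of an argument in [RW]. The closest relative of our correspondence is the "twin measure" of [HHTU], a measurable construction for one-dimensional compact center leaves that does not involve time reversal. The passage from Gibbs bounds to the fluctuation relation follows [G1], [R], [MV].

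## §2. Axiom C. Transversal foliations and bridges.

For an Axiom A system let $\delta(x)$ be the smaller of two numbers: the distance from $x$ to the poles, and the distance from the orbit of $x$ to the other basic sets.

**Definition 1:** *An Axiom A system verifies Axiom C with exponent $\kappa$ if:*

*(1) $\Omega_+$ and $\Omega_-$ are its only attracting and repelling basic sets, and their basins are dense;*

*(2) there is a Hölder invariant splitting $T\mathcal C=T^u\oplus T^s\oplus T^m$ into nonzero bundles, with $T^u$ uniformly expanded, $T^s$ uniformly contracted, and, for some $C,c>0$,*
$$|dS^nw|\le C\,\delta(x)^{-\kappa}e^{-c|n|}|w|,\qquad w\in T^m_x,\ n\in\mathbb Z;\tag{2.1}$$

*(3) $T^s\oplus T^m=E^s$ on $\Omega_+$ and $T^u\oplus T^m=E^u$ on $\Omega_-$.*

The definition in [BG] has $\kappa=1$. We allow other exponents because the model example of [BG] itself requires $\kappa>1$, see (4.1). Our counterexample to (I) is given in both versions.

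The positive results use the following hypothesis in place of Axiom C.

**(H)** *The system is reversible, and $S$ and $i$ preserve a foliation $\mathcal F$ of dimension $m\ge1$. The leaves are $C^1$, the bundle $T\mathcal F$ is continuous, and $T\mathcal F\subset E^s$ on $\Omega_+$.*

Then $T\mathcal F\subset E^u$ on $\Omega_-$, so the poles are disjoint. In an Axiom C system the natural choice is a foliation tangent to $T^m$. In that case reversibility gives $\dim T^s=\dim T^u$, hence $\dim\mathcal C=2u+m$.

Let $d_F$ be the distance along the leaves, infinite between different leaves. Choose an $i$-invariant adapted metric and constants $r>0$, $\nu<1$ such that:

**(F1)** $d_F(x,y)\le2r$ implies $d_F(x,y)\le2d(x,y)$.

**(F2)** $dS$ contracts $T\mathcal F$ by the factor $\nu$ within distance $2r$ of $\Omega_+$, and $dS^{-1}$ does so within distance $2r$ of $\Omega_-$.

A *leaf path* is a continuous path $\gamma$, defined on $[0,1]$, inside one leaf. An *$\varepsilon$-copy* of $\gamma$ is a leaf path $\gamma'$ with $d(\gamma'(t),\gamma(t))<\varepsilon$ for all $t$. A finite foliated atlas gives two more standard facts.

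**(F3)** Given $L$ and $\varepsilon$ there is $\eta>0$ with this property. If $\gamma$ is an $L$-Lipschitz leaf path and $x$ is within $\eta$ of one of its ends, then $\gamma$ has an $\varepsilon$-copy of length at most $L+1$ whose corresponding end is $x$.

**(F4)** A leaf ball of radius $L$ contains at most $N(L)$ points at mutual leaf distance greater than $r$. The set of pairs with $d_F\le L$ is closed.

**Definition 2:** *Let $0<\rho<r/4$. Two leaf paths $\alpha,\beta$ with the same ends are $\rho$-equivalent if all their $\rho$-copies $\alpha',\beta'$ satisfy*
$$d_F(\alpha'(0),\beta'(0))\le r\iff d_F(\alpha'(1),\beta'(1))\le r .$$

In other words, the two paths have the same holonomy on a transversal of definite size.

**Definition 3:** *A bridge from $p$ to $q$ is a sequence of leaf paths $\gamma_n$, $n\ge0$, from $S^np$ to $S^nq$, such that for some $L$ and $\rho$ every $\gamma_n$ is $L$-Lipschitz and $S\gamma_n$ is $\rho$-equivalent to $\gamma_{n+1}$.*

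*We say that $S$ does not stretch the leaves if any two points at finite leaf distance are joined by such a sequence indexed by all $n\in\mathbb Z$, with $L$ depending only on a bound for that distance.*

The last condition is a version of the quasi-isometry along the center used in [CP]. The holonomy requirement is automatic in two main cases.

• Suppose that the iterates of a leaf path $\gamma$ have bounded length. Let $\gamma_n$ be $S^n\gamma$ run at constant speed. A path is $\rho$-equivalent to its reparametrizations: by (F1), the leaf distance between two synchronized $\rho$-copies never takes a value in $(r,2r]$, so by continuity it cannot cross $r$.

• Suppose that the leaves are the compact fibers of a fibration. For small $\rho$, both sides in Definition 2 just say that $\alpha'$ and $\beta'$ lie in the same fiber.

Thus a map preserving a fibration by compact leaves does not stretch them, whatever it does inside the fibers. Neither does a map that moves every point along the orbits of a nonsingular flow by a positive continuous time, such as a discretized Anosov flow.

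## §3. Bridges and time reversibility: the results.

Let $S$ act diagonally on $\Omega_+\times\Omega_-$, with the maximum metric and the projections $\pi_\pm$. The isometry
$$j(x,y)=(iy,ix)$$
satisfies $j^2=1$ and $jS=S^{-1}j$.

**Theorem 1:** *Assume (H). Suppose that one typical point $p\in\Omega_+$ is joined by a bridge to a point $q\in\Omega_-$, and let $Z$ be the $\omega$-limit set of $(p,q)$. Then:*

*(1) $Z$ is a factor of an irreducible subshift of finite type;*

*(2) $d_F(x,y)$ is bounded for $(x,y)\in Z$;*

*(3) both projections $\pi_\pm:Z\to\Omega_\pm$ are onto and at most $N$-to-one, for some finite $N$.*

Set $Z^*=Z\cup jZ$ and define the *local time reversal* by
$$i^*(x)=\{\,iy:\ (x,y)\in Z^*\}\subset\Omega_+ .$$
This set has between $1$ and $2N$ elements, and
$$x'\in i^*(x)\iff x\in i^*(x'),\qquad i^*(Sx)=S^{-1}i^*(x).$$
If $i^*$ is single-valued, it is a conjugacy between hyperbolic sets, hence Hölder, and (I) is recovered.

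Let $\hat\mu$ be the distribution on $Z^*$ obtained by choosing $x$ according to $\mu$, and then $y$ uniformly among the finitely many points with $(x,y)\in Z^*$. Define
$$\sigma^*(x,y)=-\log\Lambda_u(x)-\log\Lambda_s(y).\tag{3.1}$$
The expansion is measured on the attractor and the contraction on the repeller. For single-valued $i^*$ this agrees, up to a time shift, with the proposal (6.4) of [BG] for fractal poles. A subscript $n$ on an observable will denote its sum over the times $0,\dots,n-1$.

**Theorem 2:** *In the setting of Theorem 1 there are constants $C,D$ such that, for all $n\ge1$ and all $a\le b$,*
$$\hat\mu\,(a\le\sigma^*_n\le b)\ \le\ C\,e^{b}\ \hat\mu\,(-b-D\le\sigma^*_n\le-a+D).\tag{3.2}$$
*If $\mathcal F$ is a $C^1$ foliation, then (3.2) also holds with $\hat\mu$ replaced by $\mu$ and $\sigma^*$ replaced by*
$$\sigma^\perp=-\log\big|\det\big(dS\text{ on }T\mathcal C/T\mathcal F\big)\big| .$$

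Define the rate function
$$\zeta(a)=\lim_{\eta\to0}\limsup_{n\to\infty}\tfrac1n\log\hat\mu\,(|\sigma_n^*/n-a|\le\eta).$$
Applying (3.2) near $na$ and near $-na$ gives the fluctuation relation $\zeta(a)=\zeta(-a)+a$ for every real $a$.

The last assertion of Theorem 2 concerns the attractor alone. When $\Omega_+$ is a smooth surface complementary to $\mathcal F$, the observable $\sigma^\perp$ is its area contraction up to a coboundary. So (II) holds for smooth foliations, even when (I) fails.

**Theorem 3:** *Assume (H). Every point of $\Omega_+$ is joined to $\Omega_-$ by a bridge in each of the following cases:*

*(1) the leaves are the compact fibers of a fibration, and $S$ is topologically transitive on the base;*

*(2) $S$ does not stretch the leaves, $\dim\mathcal C=2u+m$, and at least one leaf meets both poles.*

*Moreover, whenever Theorem 1 applies to $S$, every system $S'$ that is $C^1$-close to $S$ and reversed by $i$ has a set $Z'$ with properties (1) and (3) of Theorem 1, and (3.2) holds for $S'$.*

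The next theorem shows that these statements cannot be strengthened to (I) and (II).

**Theorem 4:**

*(a) There is a reversible $C^\infty$ system in dimension 3 that verifies Axiom C with $\kappa=1$, whose only basic sets are two smooth tori, and for which no homeomorphism of $\Omega_+$ conjugates $S$ to $S^{-1}$. There is also a real analytic example, verifying Axiom C for every $\kappa>1$, to which Theorems 1 and 2 apply.*

*(b) Arbitrarily $C^\infty$-close to a product model of the type given in [BG] there are reversible systems, verifying Axiom C for every $\kappa>1$, for which (I) holds and (II) fails. The rate function of the area contraction satisfies $\zeta(a)-\zeta(-a)=ca$, with finite terms, on no interval and for no constant $c$.*

*(c) There is a reversible system verifying (H), and Axiom C for some $\kappa$ with $T^m=T\mathcal F$, in which no leaf through a typical point meets $\Omega_-$.*

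*(d) Theorems 1 and 2 apply to a system with a fractal attractor that has no continuous time reversal, even on a finite covering.*

## §4. Examples.

This section proves Theorem 4. Let
$$A=\begin{pmatrix}33&10\\-10&-3\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\det A=1$, $JAJ=A^{-1}$, and $A$ is the identity modulo 2. Choose eigenvectors with $Ae_u=\lambda e_u$, $Ae_s=\lambda^{-1}e_s$, $\lambda>1$ and $Je_s=e_u$.

Let $\psi$ be the time-one map of $\dot\theta=-E\sin\theta\cos\theta$, with $E>0$. It is reversed by $\iota\theta=\pi/2-\theta$. Put
$$S_0(x,\theta)=(Ax,\psi\theta),\qquad i(x,\theta)=(Jx,\iota\theta).$$
On $\mathbb T^2\times\mathbb R/\pi\mathbb Z$ the map $S_0$ is the example of [BG, §4]. We call it *the model*.

Away from the poles use the coordinate $s=-\log|\tan\theta|$. Then $\psi$ is $s\mapsto s+E$, $\iota$ is $s\mapsto-s$, and $|\partial_s|\asymp\delta\asymp e^{-|s|}$. The derivative in $\theta$ is
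$$(\psi^n)'=\frac{\cosh s}{\cosh(s+nE)}.\tag{4.1}$$
Since $\cosh nE\le2\cosh s\,\cosh(s+nE)$, the bound (2.1) holds for every $\kappa>1$. It fails for $\kappa=1$, as the choice $s=-nE$ shows.

We shall also use that, for any diffeomorphism $K$, the map
$$S=K\,S_0\,iK^{-1}i\tag{4.2}$$
is reversed by $i$.

### a) No local time reversal

Take $\theta\in\mathbb R/2\pi\mathbb Z$. Then $\psi$ has sinks at $0,\pi$ and sources at $\pm\pi/2$. The reflections $R_1\theta=-\theta$ and $R_2\theta=\pi-\theta$ commute with each other and with $\psi$, and $\iota R_1\iota=R_2$.

Let $\mathcal C$ be the quotient of $\mathbb R^2\times\mathbb R/2\pi\mathbb Z$ by the action
$$k\cdot(x,\theta)=(x+k,\ R_1^{k_1}R_2^{k_2}\theta),\qquad k\in\mathbb Z^2 .$$
The map $S_0$ descends to $\mathcal C$ because $A\equiv1$ modulo 2. The map $i$ descends because $J$ exchanges $k_1$ and $k_2$.

The element $R_2$ exchanges the two sinks and $R_1$ exchanges the two sources. So there are just two basic sets, both tori. The directions $e_u,e_s,\partial_\theta$ and (4.1) give Axiom C for every $\kappa>1$. The circles form an analytic invariant fibration, and Theorem 3(1) applies.

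The attractor is $\mathbb R^2/(\mathbb Z\times2\mathbb Z)$. In the basis $(1,0),(0,2)$ the map acts on it by
$$A_+=\begin{pmatrix}33&20\\-5&-3\end{pmatrix}=15+M,\qquad M=\begin{pmatrix}18&20\\-5&-18\end{pmatrix},$$
and $A_+^{-1}=15-M$. A homeomorphism conjugating $A_+$ to its inverse would induce in homology a matrix $G\in GL(2,\mathbb Z)$ with $GM=-MG$. This forces $\operatorname{tr}G=\operatorname{tr}GM=0$, so
$$G=\begin{pmatrix}\alpha&\beta\\\gamma&-\alpha\end{pmatrix},\qquad36\alpha-5\beta+20\gamma=0 .$$
Hence $\alpha=5t$ and $\beta=36t+4\gamma$ for an integer $t$. With $w=2\gamma+9t$ we get
$$-\det G=w^2-56t^2=\pm1,\qquad w\equiv t\pmod2 .$$
The value $-1$ is impossible modulo 8. The solutions for $+1$ are given by $w+t\sqrt{56}=\pm(15+2\sqrt{56})^k$, and they all have $w$ odd and $t$ even. So $G$ does not exist. (Irreversible cat maps are studied in [BR].)

The construction of [BG] fails here because the transversal circle leaves each point of $\Omega_+$ in two directions, and neither can be selected continuously.

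To reach $\kappa=1$ we add a shear, following the idea of [HHU]. Take $E\ge2\log\lambda$. Let $v(s)$ be smooth, with $v'\ge0$ compactly supported and positive on $[0,E]$. With $K(x,s)=(x+v(s)e_s,\,s)$, the map (4.2) is
$$S(x,s)=\big(Ax+v(s+E)e_s-\lambda v(-s)e_u,\ s+E\big).$$
It is smooth on $\mathcal C$ and has the same poles. On $\Omega_+$ it is affine with linear part $A_+$, so the obstruction above remains.

The equation $a(s+E)=\lambda^{-1}a(s)+v'(s+E)$ has the two solutions
$$a_-(s)=\sum_{k\ge0}\lambda^{-k}v'(s-kE),\qquad a_+(s)=-\sum_{k\ge1}\lambda^{k}v'(s+kE).$$
The first vanishes for $s\ll0$ and the second for $s\gg0$. The difference $a_--a_+$ is $\lambda^{-s/E}$ times a smooth positive periodic function. For any two solutions $a,b$, the vector field
$$V(a,b)=\partial_s+a(s)e_s-b(-s)e_u$$
is invariant under $dS$. We define the three bundles by the following table.

| Bundle | Spanned by | Limit at $\Omega_+$ | Limit at $\Omega_-$ | Norm of $V$, up to constants |
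|---|---|---|---|---|
| $T^m$ | $V(a_-,a_-)$ | $e_s$ | $e_u$ | $\lambda^{-\vert s\vert/E}$ |
| $T^s$ | $V(a_+,a_-)$ | $\partial_\theta$ | $e_s$ | $\lambda^{-s/E}$ for $s\le0$; $e^{-s}$ for $s\ge0$ |
| $T^u$ | $V(a_-,a_+)$ | $e_u$ | $\partial_\theta$ | $e^{s}$ for $s\le0$; $\lambda^{s/E}$ for $s\ge0$ |

The three lines are independent off the poles because $a_->a_+$, and on the poles by inspection. Each has bounded derivative in $s$ and approaches its limits exponentially in $s$, so each is Hölder on $\mathcal C$. The limits give condition (3) of Definition 1.

Since the fields are invariant, expansion rates are ratios of their norms. Thus $T^s$ is uniformly contracted and $T^u$ is uniformly expanded. On $T^m$,
$$|dS^nw|/|w|\asymp\lambda^{(|s|-|s+nE|)/E}\le\lambda^{2|s|/E}\lambda^{-|n|}\le C\delta^{-1}\lambda^{-|n|}.$$
This is (2.1) with $\kappa=1$.

### b) No fluctuation theorem for the area

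Take the model with $E<\log\lambda$, so that it is partially hyperbolic with center $\partial_\theta$. Let
$$g(x)=\tfrac23\cos2\pi x_1+\tfrac13\cos4\pi x_1 .$$
This function has zero mean, and $-\frac12\le g\le g(0)=1$. Let $\Phi^t$ be the flow of a smooth vector field on $\mathbb T^2$ that has divergence $-g$ and vanishes at $0$.

In (4.2) take $K(x,\theta)=(\Phi^{\varepsilon\xi(\theta)}x,\theta)$, where $\xi=1$ near the sink and $\xi=0$ near the source. The motion of $\theta$ is unchanged, and $S=\Phi^\varepsilon A$ on $\Omega_+$.

For small $\varepsilon>0$ the partially hyperbolic splitting persists and is Hölder, [P]. On the center bundle $|w|\asymp|d\theta(w)|$, so (4.1) again gives Axiom C for every $\kappa>1$. The map $\Phi^\varepsilon A$ is conjugate to $A$ by a Hölder homeomorphism with Hölder inverse. Transporting $J$ by it proves (I).

The area contraction on $\Omega_+$ is $\int_0^\varepsilon g(\Phi^tAx)\,dt$. Its averages over invariant measures fill an interval $[\sigma_{\min},\sigma_{\max}]$. Here $\sigma_{\min}\ge-\varepsilon/2$, while $\sigma_{\max}=\varepsilon$ is attained at the fixed point $0$.

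The rate function $\zeta$ of the area contraction is given by the Legendre transform of an analytic pressure function, [G1], [R]. It equals $-\infty$ outside this interval and is analytic inside, and $|\zeta'|$ diverges at both ends.

Suppose that $\zeta(a)-\zeta(-a)=ca$ on some interval. Then $\sigma_{\min}<0$, and by analyticity $\zeta'(a)+\zeta'(-a)=c$ for all $|a|<|\sigma_{\min}|$. As $a\to|\sigma_{\min}|$ the second term diverges. The first stays bounded, because $|\sigma_{\min}|<\sigma_{\max}$. This is a contradiction.

### c) No bridge

Let $f(x)=Ax+\beta(x)e_s$ be Smale's "derived from Anosov" diffeomorphism of $\mathbb T^2$, [KH, §17.2]. Its basic sets are a source at $0$ and a mixing attractor $\Gamma$, on which $e_s$ is the stable direction. Choose it with derivative along $e_s$ everywhere below $\lambda$. Then it has a Hölder invariant, uniformly expanded line field $\mathcal U$ transversal to $e_s$.

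On $\mathbb T^4$ take $S=f\times f^{-1}$, reversed by the exchange of the two factors. The poles are $\Gamma\times\{0\}$ and $\{0\}\times\Gamma$, and their basins are dense. The other basic sets are $\Gamma\times\Gamma$ and $(0,0)$. Set
$$T^u=\mathcal U\times0,\qquad T^s=0\times\mathcal U,\qquad T^m=\mathbb Re_s\times\mathbb Re_s ,$$
and let $\mathcal F$ be the linear foliation tangent to $T^m$.

Only (2.1) needs checking. If one coordinate lies in $\Gamma\cup\{0\}$, then $\delta=0$ and there is nothing to prove. Otherwise let $\tau_1,\tau_2$ be the times at which the two coordinates cross between the vicinity of $0$ and that of $\Gamma$, and let $\tau=\max|\tau_k|$. Vectors of $T^m$ in the $k$-th factor decay exponentially on both sides of $\tau_k$, so
$$|dS^nw|\le Ce^{c_1\tau}e^{-c|n|}|w| .$$

Halfway between $\tau_1$ and $\tau_2$ the orbit is within $Ce^{-c_2|\tau_1-\tau_2|}$ of $\Gamma\times\Gamma$ or of $(0,0)$. If $\tau_1,\tau_2$ have the same sign, the initial point is also within $Ce^{-c_2\min|\tau_k|}$ of a pole. In all cases $\delta\le Ce^{-c_2\tau/2}$, which gives (2.1) with $\kappa=2c_1/c_2$.

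The leaf through $(x,0)$ meets $\Omega_-$ only if $x$ lies on the line $\mathbb Re_s$ through $0$. Since $\beta$ is bounded, the forward orbit of such an $x$ stays in a compact segment of that line. So $(x,0)$ is not typical.

### d) A fractal attractor

Take the model with $E=\log\lambda$. Near the sink use the coordinate $t=R\tan\theta$, in which $\psi(t)=t/\lambda$. In (4.2) take
$$K(x,t)=\big(x,\ t+\xi(t)\,\beta(A^{-1}x+\lambda te_s)\big).$$
Here $\beta$ is as in c), and $\xi$ is a slowly varying cutoff with values in $[0,1]$, equal to 1 on a long interval $|t|\le T$. The constant $R$ is so large that the support lies in $|\theta|<\pi/8$. Since $1+\lambda\,\partial_{e_s}\beta>0$, the map $K$ is a diffeomorphism.

For $|t|\le T$, in the variables $w=x+te_s$ and $t$, the map is
$$S(w,t)=\big(f(w),\ t/\lambda+\beta(w)\big).$$
So it has a hyperbolic attractor that is a graph over $\Gamma$, and the circles $x=\text{const}$ are contracted along this attractor. The base map is $A$, so Theorem 3(1) applies.

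The local unstable sets of $\Gamma$ are arcs and its local stable sets are totally disconnected. A continuous time reversal, on $\Gamma$ or on a finite covering, would exchange them. Hence none exists. ∎

## §5. Local time reversal and symbolic dynamics.

We now prove Theorem 1. Write $B_n(z,\varepsilon)$ for the set of points whose orbit is within $\varepsilon$ of that of $z$ at the times $0,\dots,n$. We use two known results.

**(A)** Let $Y$ be a compact invariant subset of a hyperbolic set, and suppose that $Y$ is a factor of an irreducible subshift of finite type. Then every Hölder function $\phi$ has a unique equilibrium state $\mu_\phi$ on $Y$. For small $\varepsilon$, uniformly in $z\in Y$ and $n$,
$$\mu_\phi(B_n(z,\varepsilon))\asymp e^{\phi_n(z)-nP(\phi)} ,$$
where $P$ is the pressure. This is Bowen's theorem for expansive maps with specification, [B2], [KH, §20.3]. If the subshift has period $k$, one applies it to $S^k$ on the image of a mixing component and averages.

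In particular the measure of maximal entropy has full support. By expansiveness, proper closed invariant subsets of $Y$ then have strictly smaller entropy.

**(B)** A finite-to-one factor map preserves the entropy of every invariant measure, and hence the topological entropy, [LW].

**Lemma 1:** *Given $x$, at most $N(L)$ points $y\in\Omega_-$ satisfy $d_F(S^nx,S^ny)\le L$ for all $n\ge0$. The same holds with $\Omega_+$ and $n\le0$.*

*Proof.* Let $y\ne y'$ be two such points. If $d_F(S^ny,S^ny')\le r$, then (F2) gives $d_F(y,y')\le\nu^nr$. This is impossible for large $n$. So any finite family of such points is eventually $r$-separated inside a leaf ball of radius $L$, and (F4) applies. The second statement follows by applying $i$. ∎

Let $(\gamma_n)$ be the given bridge, with constants $L,\rho$, and let $z=(p,q)$. Fix a small $\varepsilon>0$. Below, $O(\varepsilon)$ denotes bounds whose constants depend only on $S$ and $\nu$. Take $\eta\le\varepsilon$ as in (F3). Take $\eta'\le\eta$ such that every $\eta'$-pseudo-orbit in the locally maximal hyperbolic set $\Omega_+\times\Omega_-$ is $\eta$-shadowed there.

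The $L$-Lipschitz paths in $\mathcal C$ form a compact space in the uniform metric. Divide it into finitely many cells of diameter less than $\eta'$, and let $a_n$ be the cell containing $\gamma_n$. Allow a transition $a\to b$ if $(a_n,a_{n+1})=(a,b)$ for infinitely many $n$. From some time on the sequence $(a_n)$ uses only allowed transitions, and it uses each of them infinitely often. So they define an irreducible subshift of finite type $\Sigma$.

Given $\underline b\in\Sigma$, choose times $n_k$, $k\in\mathbb Z$, with
$$(a_{n_k},a_{n_k+1})=(b_k,b_{k+1}).$$
Then $\gamma_{n_k+1}$ and $\gamma_{n_{k+1}}$ lie in the same cell. Hence $(S^{n_k}z)_k$ is an $\eta'$-pseudo-orbit, and it is shadowed by the orbit of a point $\chi(\underline b)$. By expansiveness, $\chi(\underline b)$ does not depend on the choices, and $\chi$ is continuous and intertwines the shift with $S$. Let $Y=\chi(\Sigma)$.

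The main step is that shadowing keeps the two points on a common leaf.

**Lemma 2:** *If $\varepsilon$ is small enough, every $(x,y)\in Y$ satisfies $d_F(x,y)\le L+2$.*

*Proof.* Let $(x,y)=\chi(\underline b)$. By (F3) there is an $\varepsilon$-copy $\alpha_k$ of $\gamma_{n_k}$ that starts at $S^kx$ and has length at most $L+1$. Its end $y_k$ is within $2\varepsilon$ of $S^ky$.

The path $S\alpha_k$ is an $O(\varepsilon)$-copy of $S\gamma_{n_k}$, and $\alpha_{k+1}$ is a $2\varepsilon$-copy of $\gamma_{n_k+1}$. Both start at $S^{k+1}x$. For small $\varepsilon$ the $\rho$-equivalence gives $d_F(Sy_k,y_{k+1})\le r$. Then (F1) improves this to
$$d_F(Sy_k,y_{k+1})\le c\,\varepsilon ,$$
with $c$ depending only on $S$.

Put $y_k^{(l)}=S^{-l}y_{k+l}$. We claim that
$$d_F\big(y_k^{(l+1)},y_k^{(l)}\big)\le\nu^{l+1}c\,\varepsilon\qquad\text{for all }k\in\mathbb Z,\ l\ge0 .\tag{5.1}$$
For $l=0$, apply $S^{-1}$ to the pair $y_{k+1},Sy_k$ and use (F2). For $l\ge1$, the pair in (5.1) is the image under $S^{-1}$ of the pair $y_{k+1}^{(l)},y_{k+1}^{(l-1)}$. By induction both these points are within $2\varepsilon+c\varepsilon/(1-\nu)<r$ of $S^{k+1}y\in\Omega_-$. So (F2) applies again, proving the claim.

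Therefore $y_k^{(l)}$ converges along the leaf, as $l\to\infty$, to a point $y_k^\infty$. We have $d_F(y_k^\infty,y_k)=O(\varepsilon)$ and $Sy_k^\infty=y_{k+1}^\infty$. This true orbit stays $O(\varepsilon)$-close to the hyperbolic orbit of $y$ at all times, so $y_0^\infty=y$. Hence $d_F(x,y)\le L+1+O(\varepsilon)$. ∎

*Proof of Theorem 1.* The set $Y$ is invariant, so Lemmas 1 and 2 show that both projections of $Y$ are at most $N(L+2)$-to-one.

Next we check that $Z\subset Y$. Let $w=\lim_lS^{t_l}z$ with $t_l\to\infty$. Along a subsequence, each $a_{t_l+k}$ is eventually equal to a symbol $b_k$, and $\underline b\in\Sigma$. The orbit of $w$ stays within $\eta'$ of the pseudo-orbit attached to $\underline b$. So $w=\chi(\underline b)$ by expansiveness.

Since $p$ is typical, $\pi_+Z=\Omega_+$. Writing $h$ for topological entropy, (B) gives
$$h(\Omega_+)\le h(Z)\le h(Y)=h(\Omega_+).$$
By (A), $Z=Y$. This proves (1) and (2).

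Finally, $\pi_-Z$ is a closed invariant subset of $\Omega_-$. By (B) and reversibility its entropy is $h(\Omega_+)=h(\Omega_-)$. By (A), applied to the basic set $\Omega_-$, it is all of $\Omega_-$. This proves (3). ∎

## §6. Fluctuations. Existence and stability of bridges.

### a) Proof of Theorem 2

Let $\phi(x,y)=-\log\Lambda_u(x)$. On $\Omega_+$ this function has pressure zero and equilibrium state $\mu$, [B1].

Let $\hat\mu_Z$ be defined like $\hat\mu$, with $Z$ in place of $Z^*$. It is invariant, because $S$ maps fibers bijectively onto fibers, and it projects to $\mu$. By (B) it is the equilibrium state of $\phi$ on $Z$, with pressure zero.

The set $jZ$ is a factor of the reversed subshift and is also finite-to-one over $\Omega_+$. So the same holds for $\hat\mu_{jZ}$. Moreover $\hat\mu\ge\frac1{2N}\hat\mu_Z$ and $\hat\mu\ge\frac1{2N}\hat\mu_{jZ}$.

Fix a small $\varepsilon$. Then (A) gives, for all $z\in Z^*$,
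$$\hat\mu(B_n(z,\varepsilon))\ge C_0^{-1}e^{\phi_n(z)},\qquad\hat\mu(B_n(z,2\varepsilon))\le C_0\,e^{\phi_n(z)} .\tag{6.1}$$
The upper bound follows by projecting to $\Omega_+$.

The map $j_n=jS^n$ is an involution of $Z^*$, and it sends $B_n(z,\varepsilon)$ onto $B_n(j_nz,\varepsilon)$. Since $i$ is an isometry reversing $S$, we have $\Lambda_u(iSy)=\Lambda_s(y)^{-1}$. Summing along an orbit gives
$$\sigma_n^*=\phi_n-\phi_n\circ j_n,\qquad\text{hence}\qquad\sigma_n^*\circ j_n=-\sigma_n^* .\tag{6.2}$$
As $\sigma^*$ is Hölder, the oscillation of $\sigma_n^*$ on the sets $B_n(z,\varepsilon)$ is bounded by a constant $D$.

In $\mathcal E=\{a\le\sigma_n^*\le b\}$ choose a maximal family of points $z_l$ with disjoint sets $B_n(z_l,\varepsilon)$. The sets $B_n(z_l,2\varepsilon)$ cover $\mathcal E$. By (6.1) and (6.2),
$$\hat\mu(\mathcal E)\le C_0\sum_le^{\phi_n(z_l)}\le C_0e^b\sum_le^{\phi_n(j_nz_l)}\le C_0^2e^b\sum_l\hat\mu\big(B_n(j_nz_l,\varepsilon)\big).$$
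The sets in the last sum are disjoint and lie in $\{-b-D\le\sigma_n^*\le-a+D\}$. This proves (3.2).

Now let $\mathcal F$ be $C^1$, and let $H_n$ be the linear holonomy along $\gamma_n$, acting on $T\mathcal C/T\mathcal F$. The maps $H_n^{\pm1}$ are uniformly bounded, since the paths have bounded length. The equivalence of $S\gamma_n$ and $\gamma_{n+1}$ gives
$$H_{n+1}\,dS=dS\,H_n .$$
So $H_n$ matches the vectors that decay in the future. That is, it maps $E^s/T\mathcal F$ at $S^np$ onto the image of $E^s$ at $S^nq$.

Take determinants, both on these subspaces and on the whole quotient. We obtain
$$|\sigma_n^*(x,y)-\sigma_n^\perp(x)|\le C_1,\qquad|\sigma_n^\perp(x)-\sigma_n^\perp(y)|\le C_1\tag{6.3}$$
for all $n$ and all $(x,y)$ on the forward orbit of $(p,q)$. By continuity (6.3) holds on $Z$.

A point of $jZ$ can be written as $j_n(x,y)=(iS^ny,iS^nx)$ with $(x,y)\in Z$. Using (6.2), (6.3) and $\sigma_n^\perp(iS^ny)=-\sigma_n^\perp(y)$, we get $|\sigma_n^*-\sigma_n^\perp\circ\pi_+|\le2C_1$ on all of $Z^*$. Since $\hat\mu$ projects to $\mu$, the inequality (3.2) passes to $\mu$ and $\sigma^\perp$, with larger constants. ∎

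### b) Proof of Theorem 3

In case (1) the basin of $\Omega_+$ projects to an open subset of the base. That subset contains a point whose $\omega$-limit set is the whole base. So $\Omega_+$ meets every fiber, and so does $\Omega_-=i\Omega_+$. By §2 this gives a bridge from every point of $\Omega_+$.

In case (2) let $p\in\Omega_+$ and $q\in\Omega_-$ lie on one leaf, and let $(\gamma_n)$ be a bridge between them, with constant $L$. Let $\Delta$ be a small open disc around $q$ in its stable manifold. It has dimension $u$, and it lies in $\Omega_-$ because $\Omega_-$ is repelling.

For $q'\in\Delta$, (F3) gives $\varepsilon$-copies of the paths $\gamma_n$ that end at $S^nq'$. Let $x_n$ be their starting points. As in Lemma 2, $d_F(Sx_n,x_{n+1})\le c\varepsilon$. If $d_F(x,x_0)<\varepsilon$, then (F2) gives inductively
$$d_F(S^{n+1}x,x_{n+1})\le\nu\,d_F(S^nx,x_n)+c\varepsilon .$$
So the forward orbit of $x$ stays $O(\varepsilon)$-close to that of $p$, and $x\in W^s_{loc}(p)$.

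The disc $\Delta$ meets each local leaf at most once, since $E^s_q\cap T_q\mathcal F=0$. The holonomy along $\gamma_0$ and a foliated chart at $p$ therefore give a continuous injection of $\Delta\times(\text{open }m\text{-disc})$ into $W^s_{loc}(p)$, with $p$ in its image. Both spaces have dimension $u+m$. By invariance of domain the image is a neighborhood $W$ of $p$ in $W^s_{loc}(p)$.

Every point of $W$ is within leaf distance $L+2$ of $\Omega_-$. As $S$ does not stretch the leaves, all iterates of these points are within a fixed leaf distance $L'$ of $\Omega_-$. The backward iterates of $W\cap\Omega_+$ are dense in $\Omega_+$, by transitivity and the local product structure. By (F4) every point of $\Omega_+$ is then within leaf distance $L'$ of $\Omega_-$, and so it is the origin of a bridge.

For the last assertion, let $\varphi:\Omega_+\to\Omega_+'$ be the conjugacy given by the structural stability of hyperbolic attractors. Then $i\varphi i$ conjugates the repellers, and $\varphi\times i\varphi i$ commutes with $j$. The set $Z'=(\varphi\times i\varphi i)Z$ inherits properties (1) and (3) of Theorem 1. The proof of (3.2) used only these two properties. ∎

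### c) Concluding remarks

Theorems 2 and 4 separate two roles that the transversal directions play in [BG]. They identify the *orbits* of the two poles, up to a finite ambiguity, as soon as one bridge from a typical point exists. When the foliation is smooth they also identify the *Jacobians*. Without smoothness the Jacobians may differ, as in §4b, and the observable that keeps the symmetry is (3.1) rather than the area contraction.

Two questions are not settled here. Theorem 1 needs a foliation, so it says nothing about Axiom C systems whose bundle $T^m$ is not integrable. Also, the example of §4c is verified only for some exponent $\kappa$, and I do not know whether (H) together with Axiom C for $\kappa=1$ forces a bridge.
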